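# Provably optimal robustness, and its exact cost, for detection of compact binary mergers in gravitational wave data

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep learning (DL) classifiers for compact binary coalescences (CBCs) can be fooled by inputs that contain no signal. Jadhav, Shrivastava and Mitra removed some of these failure modes by adversarial retraining, but regarded absolute robustness as out of reach. In this work, we solve the robust detection problem for Gaussian noise, any bounded source population and any compact convex set of perturbations. We prove that a single *convex* function of the whitened strain gives the best worst-case efficiency at every worst-case false-alarm probability. We construct it through an adversarial training iteration that converges geometrically. We then determine what robustness costs. Suppose a set of signals is detectable with false-alarm probability $\Phi(-z)$ and efficiency $\Phi(b)$. Under mild numerical conditions, the same performance is attainable against *all* perturbations of norm at most $\varepsilon$ once the amplitudes are multiplied by $1+2\varepsilon/(z+b)$. This factor is independent of the waveforms, their number and the dimension of the data, and it cannot be reduced. All results are analytical, and we report no experiments.

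## I. INTRODUCTION

Since the first observation of a binary black-hole merger [1], DL has grown into a serious alternative to matched filtering for gravitational-wave (GW) searches [2–6]. These pipelines are assessed with injections and time slides. Such tests measure average behaviour and leave the worst case open.

The worst case can be poor. Gebhard *et al.* [7] made a network report signals by perturbing its input. Jadhav, Shrivastava and Mitra [8] found chirpless images that their classifier accepted with scores above $0.99$. They retrained it against five generative adversaries and saw no significant loss on real data. Their procedure addresses the failure modes that the generators happen to visit. It gives no guarantee for other inputs, and it does not establish how much sensitivity such a guarantee would cost.

Partial answers exist outside GW astronomy. Randomised smoothing [9] and input-convex networks [10, 11] provide certificates, without showing that the certified classifier is the best possible. Least favourable distributions and optimal robust classifiers exist in great generality [12–15], but those results do not identify the decision region. It is known explicitly for two Gaussians and for Gaussians with collinear means [13, 16], which in our setting amounts to a single template. A generalised likelihood ratio defence is analysed in [17]. Without an adversary, convex acceptance regions are sufficient [18, 19], and matched filtering is itself a convex network [20]. Convexity is also known for a local, total-variation-regularised problem in Gauss space [21]. To our knowledge, neither the shape of the optimal region nor a sharp general bound on the cost was known for a finite attack on an arbitrary family of signals.

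In this work, we obtain both. Section II defines the worst-case figures of merit. Section III constructs the optimal statistic and proves its convexity (Theorem 1). Section IV shows that convex classifiers match or outperform any network on every signal simultaneously (Theorem 2). Section V derives the sharp cost of robustness (Theorem 3). Section VI describes the consequences for a search, and Section VII concludes.

## II. WHAT ARE WE ASKING OF THE MODEL?

### A. Worst-case figures of merit

Let $x\in\mathbb R^d$ be one window of whitened strain from one or more detectors. The noise $n$ has the standard Gaussian law $\mathcal N$. Data containing a signal $h$ have the law $\mathcal N_h$ of $h+n$, and $|h|$ is the optimal signal-to-noise ratio (SNR). We write $B$ for the closed unit ball, and $\varphi,\Phi$ for the standard normal density and distribution function.

A classifier is a Borel function $\psi:\mathbb R^d\to[0,1]$ giving the probability of a trigger. Pre-processing is part of $\psi$, so the wavelet-image network of [8] is included.

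An adversary who sees the data may add any $\delta\in\Delta_0$ to noise and any $\delta\in\Delta_1$ to a signal. Both sets are non-empty, compact and convex. The worst-case false-alarm probability and efficiency are

$$F(\psi)=\mathbb E\sup_{\delta\in\Delta_0}\psi(n+\delta),\qquad E_h(\psi)=\mathbb E\inf_{\delta\in\Delta_1}\psi(h+n+\delta).\tag{1}$$

The integrands are universally measurable [14]. For a compactly supported source population $\pi$, we set

$$E_\pi=\int E_h\,d\pi,\qquad P=\int\mathcal N_h\,d\pi,\qquad L(x)=\frac{dP}{d\mathcal N}=\int e^{h\cdot x-|h|^2/2}\,d\pi(h).$$

### B. Reduction to a single adversary

Put $\Delta=\Delta_1-\Delta_0$ and $\bar\psi(x)=\sup_{\delta\in\Delta_0}\psi(x+\delta)$. For every $\delta\in\Delta$, we have $\bar\psi(y+\delta)\ge\inf_{\delta'\in\Delta_1}\psi(y+\delta')$. Hence, if $Y\sim P$, $X\sim Q$ and $X-Y\in\Delta$ almost surely, then

$$F(\psi)=\int\bar\psi\,d\mathcal N,\qquad E_\pi(\psi)\le\int\bar\psi\,dQ.\tag{2}$$

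For a closed convex set $K$, let $\psi_K$ trigger exactly outside $K+\Delta_0$. We call $\psi_K$ a *convex classifier*. It satisfies

$$F(\psi_K)=1-\mathcal N(K),\qquad E_h(\psi_K)=1-\mathcal N_h(K-\Delta).\tag{3}$$

Indeed, noise in $K$ cannot be moved out of $K+\Delta_0$. Noise outside $K$ can, by pushing along the normal of a separating hyperplane. Finally, $y+\Delta_1$ meets $K+\Delta_0$ exactly when $y\in K-\Delta$.

## III. WHAT SHAPE SHOULD THE MODEL HAVE?

### A. Introduction to Gaussian convexity

We use the following standard facts.

**(G1)** Marginals of log-concave functions are log-concave [22].

**(G2)** On non-empty convex sets, $\Phi^{-1}\circ\mathcal N$ is concave under Minkowski averages [23]. For a finite convex function $u$, the map $v\mapsto\Phi^{-1}\mathcal N(u\le v)$ is therefore concave. Inverting it, $u(n)$ has the law of $\ell(Z)$, where $Z$ is standard normal and $\ell$ is convex and non-decreasing. The level set $\{u=v\}$ is null if $v>\inf u$.

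**(G3)** For closed $C$ and $y\ge0$, $\mathcal N_h(C+yB)\ge\Phi\big(\Phi^{-1}\mathcal N_h(C)+y\big)$ [24].

**(G4)** The space $\mathcal K$ of closed convex sets, including $\emptyset$, is compact under Kuratowski convergence [25]. Along a convergent sequence, indicators converge off the boundary of the limit, which is null. Thus $\mathcal N_h(K-\Delta)$ is jointly continuous in $K$, $h$ and the compact convex set $\Delta$.

**(G5)** Let $K\ne\mathbb R^d$ be closed and convex with non-empty interior. Its signed distance function $D$ is convex and 1-Lipschitz. Put $K_y=\{D\le y\}$. For $y>\inf D$, the derivative of $\mathcal N_h(K_y)$ in $y$ exists, is continuous, and equals the integral of the density over $\partial K_y$. Almost every boundary point has a unique normal [26].

### B. Training against a Gibbs adversary

Let $\sigma(v)=\max\{(h+\delta)\cdot v: h\in\operatorname{supp}\pi,\ \delta\in\Delta\}$. Let $\mathcal C$ be the non-empty class of convex functions satisfying $u(x+v)-u(x)\le\sigma(v)$ for all $x,v$. Write $d\delta$ for the uniform probability measure on $\Delta$ within its affine hull.

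Fix a temperature $\eta>0$. Given the current score $u$ and a sample $Y\sim P$, the adversary draws $\delta$ with density

$$\frac{e^{-u(Y+\delta)/\eta}}{Z_u(Y)},\qquad Z_u(y)=\int_\Delta e^{-u(y+\delta)/\eta}\,d\delta.$$

Let $w_u$ be the log-likelihood ratio of $Y+\delta$ against noise. This is the logit of an ideal discriminator trained on the attacked signals. We update the score to $\mathcal Mu=(u+\eta w_u)/(1+\eta)$. A change of variables gives

$$\mathcal Mu(x)=\frac{\eta}{1+\eta}\log\int_\Delta\frac{L(x-\delta)\,e^{x\cdot\delta-|\delta|^2/2}}{Z_u(x-\delta)}\,d\delta.\tag{4}$$

Gibbs adversaries appear in [27], and (4) is a damped Sinkhorn step of the type studied in [28]. The idea of passing convexity through such steps with (G1) comes from Fathi, Gozlan and Prod'homme [29].

Set $H=1+2\operatorname{diam}(\Delta)/\eta$ and $\|f\|=\sup_x|f(x)|/(H+|x|)$.

**Proposition 1.** *The map $\mathcal M$ sends $\mathcal C$ into itself and contracts $\|\cdot\|$ by the factor $(1+\eta/2)/(1+\eta)$. Its iterates converge geometrically to a convex fixed point $u_\eta$. At this fixed point, the attacked data $X=Y+\delta$ have the law $Q_\eta=e^{u_\eta}\mathcal N$, and*

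$$\mathbb E\Big[u_\eta(X)-\min_{\delta'\in\Delta}u_\eta(Y+\delta')\Big]\le d\,\eta.\tag{5}$$

*Proof.* Let $u\in\mathcal C$. By (G1), $-\log Z_u$ is convex, and its increments along $v$ are at most $\sigma(v)/\eta$. For fixed $\delta$, the function $\log L(x-\delta)+x\cdot\delta$ is convex with increments at most $\sigma(v)$. The integrand in (4) is therefore log-convex in $x$, with logarithmic increments at most $(1+1/\eta)\sigma(v)$. Integration preserves both properties, the first by Hölder's inequality. So $\mathcal Mu\in\mathcal C$.

The value $\mathcal Mu(x)$ involves $u$ only within distance $\operatorname{diam}\Delta$ of $x$. Hence

$$|\mathcal Mu-\mathcal Mu'|(x)\le\frac{H+|x|+\operatorname{diam}\Delta}{1+\eta}\|u-u'\|\le\frac{1+\eta/2}{1+\eta}(H+|x|)\|u-u'\|.$$

The class $\mathcal C$ is complete in this norm, so Banach's theorem gives $u_\eta$. The equation $\mathcal Mu_\eta=u_\eta$ says that $w_{u_\eta}=u_\eta$.

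For (5), we adapt the bound of Kalai and Vempala [30]. Condition on $Y$, and let $g(\delta)\ge0$ be the excess of $u_\eta(Y+\delta)$ over its minimum on $\Delta$. Shrinking $\Delta$ by a factor $c<1$ towards a minimiser and using convexity gives

$$\int e^{-g/\eta}\,d\delta\ge c^d\int e^{-cg/\eta}\,d\delta.$$

Thus $\mathbb E\,e^{(1-c)g/\eta}\le c^{-d}$. Apply Jensen's inequality and let $c\uparrow1$. ∎

### C. The optimal statistic

**Theorem 1.** *There is a convex $u\in\mathcal C$, a locally uniform limit of the $u_\eta$ along a sequence $\eta\to0$, for which $Q=e^u\mathcal N$ is a probability measure and the following holds. Define the convex statistic*

$$T(x)=\min_{\delta\in\Delta_0}u(x-\delta).\tag{6}$$

*For every $t$, the classifier $\mathbf 1\{T>t\}$ has $F=\mathcal N(u>t)$ and $E_\pi=Q(u>t)$. Every classifier $\psi$ satisfies*

$$E_\pi(\psi)-e^tF(\psi)\le Q(u>t)-e^t\mathcal N(u>t).\tag{7}$$

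*In particular, no classifier with the same or smaller worst-case false-alarm probability has greater worst-case efficiency.*

*Proof.* The $u_\eta$ share a Lipschitz constant, and $\int e^{u_\eta}d\mathcal N=1$ bounds $u_\eta(0)$ above and below. A subsequence therefore converges locally uniformly to some $u\in\mathcal C$. By dominated convergence, $Q_\eta\to Q$ in total variation.

The laws of the pairs $(Y,X)$ are tight, so we pass to a weak limit. The bracket in (5) is non-negative, uniformly bounded and converges locally uniformly. The limiting pair thus satisfies

$$Y\sim P,\quad X\sim Q,\quad X-Y\in\Delta,\quad u(X)=\min_{\delta\in\Delta}u(Y+\delta)\quad\text{almost surely}.$$

It follows that

$$P(K'-\Delta)\ge Q(K')\ \text{ for all }K'\in\mathcal K,\quad\text{with equality if }K'=\{u\le t\}.\tag{8}$$

Now $\mathbf 1\{T>t\}=\psi_{\{u\le t\}}$, so (3) and (8) give the stated values of $F$ and $E_\pi$. By (2),

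$$E_\pi(\psi)-e^tF(\psi)\le\int\bar\psi\,(e^u-e^t)\,d\mathcal N\le\int(e^u-e^t)_+\,d\mathcal N,$$

which is (7). The statistic $T$ is convex because it is a partial minimum of a jointly convex function. ∎

Every level $\alpha\in(0,1)$ is covered. Choose $t$ with $\mathcal N(u>t)\le\alpha\le\mathcal N(u\ge t)$. These two bounds coincide unless $t=\min u$. In that case $\psi_\emptyset\equiv1$ also attains equality in (7), and we mix it with $\psi_{\{u\le t\}}$. In both cases, the optimal efficiency is

$$Q(u>t)+e^t\big[\alpha-\mathcal N(u>t)\big].\tag{9}$$

Training need not be taken to zero temperature.

**Proposition 2.** *Use $u_\eta$ in place of $u$ in (6), with a threshold $t\ge1$. The worst-case efficiency is within $2\sqrt{d\eta}$ of the optimum at the same worst-case false-alarm probability.*

*Proof.* Take $\ell$ from (G2) for $u_\eta$. Consider a level $v=\ell(y)\ge1$ at which $k=\ell'(y)$ exists. Since $\inf u_\eta\le0$, we have $k>0$. The tangent line to $\ell$ gives $1=\int e^\ell\varphi\ge e^{v-ky+k^2/2}$.

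The density of $u_\eta$ under $Q_\eta$ at $v$ is therefore $e^v\varphi(y)/k\le\varphi(y-k)/k$. This is below 1 if $k\ge1/2$. If $k<1/2$, then $y-k\ge1/k-k/2\ge1/(2k)$, and the density is at most $2\varphi(1)<1$.

By (2) and the Neyman–Pearson lemma, the optimum is at most $Q_\eta(u_\eta>t)$. Our classifier attains $\Pr[\min_\Delta u_\eta(Y+\cdot)>t]$. For any $\kappa>0$, (5) and Markov's inequality bound the difference by

$$d\eta/\kappa+Q_\eta(t<u_\eta\le t+\kappa)\le d\eta/\kappa+\kappa.$$

Take $\kappa=\sqrt{d\eta}$. ∎

## IV. UTILITY OF CONVEXITY FOR CLASSIFICATION

Theorem 1 concerns a population average. We now compare classifiers signal by signal. For a probability measure $\omega$ on $\mathcal K$, define

$$f(\omega)=1-\int\mathcal N(K)\,d\omega,\qquad e_h(\omega)=1-\int\mathcal N_h(K-\Delta)\,d\omega.$$

By (3), the randomised convex classifier $\int\psi_K\,d\omega$ has $F\le f(\omega)$ and $E_h\ge e_h(\omega)$.

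**Theorem 2.** *For every classifier $\psi$, there is an $\omega$ with $f(\omega)\le F(\psi)$ and $e_h(\omega)\ge E_h(\psi)$ for all $h\in\mathbb R^d$.*

*Proof.* Put $\alpha=F(\psi)$. For $\alpha=0$, (2) gives $E_h(\psi)=0$ and we take $K=\mathbb R^d$. For $\alpha=1$, we take $K=\emptyset$.

Otherwise, by (G4), the set $\{\omega:f(\omega)\le\alpha\}$ is convex and weakly compact, and each $e_h$ is affine and continuous on it. For finite $S$, the minimax theorem [31] gives

$$\max_\omega\min_{h\in S}\big[e_h(\omega)-E_h(\psi)\big]=\min_\pi\max_\omega\sum_{h\in S}\pi_h\big[e_h(\omega)-E_h(\psi)\big].$$

The right side is non-negative by Theorem 1 and (9). The closed conditions $e_h(\omega)\ge E_h(\psi)$ can thus be met for any finite set of signals. By compactness, they can be met for all signals. ∎

This extends the complete class theorem of [18, 19] to adversarial data. In Gaussian noise, restricting a network to a convex noise region loses nothing, up to randomisation.

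## V. WHAT DOES ROBUSTNESS COST?

### A. A sharp universal factor

We now take $\Delta_0=\Delta_1=\varepsilon B$, so that the adversary may add anything with optimal SNR at most $\varepsilon$. Write

$$\alpha=\Phi(-z),\qquad\beta=\Phi(b),\qquad\mu=z+b,\qquad z\ge3,\quad b\ge0.$$

**Theorem 3.** *Let $S$ be any set of signals with SNR at most $\rho_{\max}$. Suppose that, without an adversary, some classifier has false-alarm probability at most $\alpha$ and efficiency at least $\beta$ on each $h\in S$. Put*

$$s=1+\frac{2\varepsilon}{z+b},\qquad\Lambda=s\rho_{\max}+2\varepsilon,$$

*and assume*

$$22\,\alpha\Lambda\le\varphi(b).\tag{10}$$

*Then a single convex classifier has $F(\psi_K)\le\alpha$ and $E_{sh}(\psi_K)\ge\beta$ for every $h\in S$. For one template of SNR $\mu$, no classifier achieves this with a smaller factor.*

Condition (10) is weak at search thresholds. For $z=5.4$ and $b=0$, it allows $\Lambda$ up to $5\times10^5$.

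We prove the theorem by increasing the amplitude and the attack radius together. For a finite set $S$ and $\Delta=rB$, define

$$W=\max_{f(\omega)\le\alpha}\min_{h\in S}e_h(\omega)=\min_\pi\max_{f(\omega)\le\alpha}\sum_h\pi_he_h(\omega).$$

A minimising $\pi$ is called least favourable. In the next two subsections, we assume that $W=\beta$, that $|h|+r\le\Lambda$ on $S$, and that (10) holds. We fix a least favourable $\pi$, its function $u$ from Theorem 1, and the threshold $t$ from (9). We write $\lambda=e^t$ and $K=\{u\le t\}$.

### B. Identifying the optimal region

**Lemma 1.** *We have $\lambda>e^2$ and $\mathcal N(K)=1-\alpha$. The only optimal $\omega$ is the point mass at $K$. Thus $e_h(K)\ge\beta$ on $S$, with equality on $\operatorname{supp}\pi$.*

*Proof.* Let $\omega$ be optimal. Then $e_h(\omega)\ge\beta$ on $S$, with equality on $\operatorname{supp}\pi$. By (8), every $K'\in\mathcal K$ satisfies

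$$P(K'-\Delta)-\lambda\mathcal N(K')\ge Q(K')-\lambda\mathcal N(K')\ge Q(K)-\lambda\mathcal N(K).\tag{11}$$

By (9), the right side equals $1-\beta-\lambda(1-\alpha)$. The $\omega$-average of the left side is at most this number, so both inequalities are equalities for $\omega$-almost every $K'$.

Such a $K'$ lies between $\{u<t\}$ and $K$, up to null sets. If it has non-empty interior, then $K'\subset K$. Otherwise $P(K'-\Delta)=Q(K')=0$, so $K'-\Delta$ is null. Averaging over $\omega$ gives $\mathcal N_h(K-\Delta)\ge1-\beta$ on $\operatorname{supp}\pi$.

Since $u$ is $\Lambda$-Lipschitz, $\{u\le t+1\}\supset K+B/\Lambda$. Equation (8) and (G3) then give

$$Q(u\le t+1)\ge\Phi(-b+1/\Lambda).$$

In the other direction, (9) gives

$$Q(u\le t+1)\le1-\beta+\lambda\big[\alpha-\mathcal N(u>t)\big]+e\lambda\,\mathcal N(u>t)\le1-\beta+e\lambda\alpha.$$

The Neyman–Pearson lemma forces $|h|\ge\mu$ on $S$, so $\Lambda\ge3$. Combining the two bounds,

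$$e\lambda\alpha\ge\Phi(-b+1/\Lambda)-\Phi(-b)\ge e^{-1/18}\varphi(b)/\Lambda.$$

By (10), $\lambda\ge22e^{-19/18}>e^2$.

As $\inf u\le0<t$, the set $\{u=t\}$ is null and $K$ is the closure of $\{u<t\}$. Hence $\mathcal N(K)=1-\alpha$, and $K'=K$ for $\omega$-almost every $K'$. ∎

### C. Trading amplitude against attack radius

With $K_y$ as in (G5), define

$$g_h(c,y)=\Phi^{-1}\mathcal N_{ch}(K_y),\qquad a_h=-\partial_cg_h(1,r),\qquad j_h=\partial_yg_h(1,r).$$

By (G2), $g_h$ is concave. Its partial derivatives exist, so it is differentiable at $(1,r)$. On $\operatorname{supp}\pi$, we have $g_h(1,r)=-b$. The number $a_h$ measures the gain from a louder signal, and $j_h$ the loss from a stronger attack. Set

$$A=\sum_h\pi_h(a_h-rj_h),\qquad J=\sum_h\pi_hj_h.$$

By (G3), $J\ge1$.

**Lemma 2.** $A\ge\mu J^2$. *In particular,* $A\ge\mu J$.

*Proof.* Let $p$ be the derivative of $\mathcal N(K_y)$ at $y=0$. Take $\ell$ from (G2) for $u$, so that $\ell(z)=t$. Let $k$ be its left derivative at $z$. It is positive because $t>\inf u$.

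*Step 1: first-order balance.* Since $K_y+rB\subset K_{r+y}$, (11) shows that $P(K_{r+y})-\lambda\mathcal N(K_y)$ is smallest at $y=0$. Differentiating,

$$\varphi(b)J=\lambda p.\tag{12}$$

*Step 2: second-order balance.* We show that

$$\varphi(b)A\ge\lambda kp^2/\varphi(z).\tag{13}$$

We probe the boundary with Ornstein–Uhlenbeck smoothing, as in Ledoux's treatment of Gaussian perimeter [32]. For small $\xi>0$, put $c=\sqrt{1-\xi^2}$ and $\chi(x)=\Pr(cx+\xi n'\in K)$, where $n'$ is independent noise.

Take the pair $(Y,X)$ from the proof of Theorem 1. We have $|cX-cY|\le cr$, and $cY+\xi n'$ has the law $\sum\pi_h\mathcal N_{ch}$. Therefore

$$\int\chi\,dQ\le\sum_h\pi_h\Phi\big(g_h(c,cr)\big)=Q(K)+\tfrac12\xi^2\varphi(b)A+o(\xi^2).\tag{14}$$

Also, $\int\chi\,d\mathcal N=\mathcal N(K)$, and $\chi-\mathbf 1_K$ never has the opposite sign to $e^u-\lambda$. Hence

$$\int\chi\,dQ-Q(K)=\int|\chi-\mathbf 1_K|\,|e^u-\lambda|\,d\mathcal N.\tag{15}$$

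For $y>0$, let $U_y^-$ and $U_y^+$ be the parts of $\{|\chi-\mathbf 1_K|>\Phi(-y)\}$ inside and outside $K$. We claim that

$$\liminf_{\xi\to0}\mathcal N(U_y^\pm)/\xi\ge yp.\tag{16}$$

Inside $K$, comparison with a supporting half-space gives $1-\chi(x)\ge\Phi(D(cx)/\xi)$. If $|x|\le\xi^{-1/2}$, then $D(cx)\ge D(x)-\xi^{3/2}$. So $U_y^-$ contains the shell $\{-y\xi+\xi^{3/2}<D\le0\}$, apart from a set of measure $o(\xi)$. This proves (16) for $U_y^-$.

Outside $K$, consider a boundary point $x_0$ with unique outer normal $\nu$. The sets $(K-x_0)/\xi$ converge to a half-space, so $\chi(x_0+\xi w\nu)\to\Phi(-w)$. For $0<w<y$, the point $x_0+\xi w\nu$ therefore eventually lies in $U_y^+$. The nearest-point projection from $\partial K_{\xi w}$ onto $\partial K$ is 1-Lipschitz and cannot increase surface area. The coarea formula and Fatou's lemma give (16) for $U_y^+$.

Next, consider sets $U$ of measure at least $m$ that lie entirely inside or entirely outside $K$. The integral $\int_U|e^u-\lambda|\,d\mathcal N$ is smallest for a layer adjacent to the level $t$. In the variable $Z$ of (G2), that layer has width $(1+o(1))m/\varphi(z)$ as $m\to0$. On it, $|e^{\ell(Z)}-\lambda|\ge(1-o(1))\lambda k|Z-z|$. Thus

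$$\int_U|e^u-\lambda|\,d\mathcal N\ge(1-o(1))\frac{\lambda km^2}{2\varphi(z)}.\tag{17}$$

Finally, $|\chi-\mathbf 1_K|\ge\int_0^\infty(\mathbf 1_{U_y^-}+\mathbf 1_{U_y^+})\varphi(y)\,dy$. By (16), (17) and Fatou's lemma, the lower limit of (15) divided by $\xi^2$ is at least

$$2\int_0^\infty\frac{\lambda ky^2p^2}{2\varphi(z)}\varphi(y)\,dy=\frac{\lambda kp^2}{2\varphi(z)}.$$

Comparison with (14) proves (13).

*Step 3: the slope at threshold.* We show that

$$k\varphi(b)\ge\mu\lambda\varphi(z).\tag{18}$$

Let $R(x)=\Phi(-x)/\varphi(x)=\int_0^\infty e^{-xy-y^2/2}dy$, which is decreasing and log-convex. Convexity gives $\ell(y)\ge t+k(y-z)$. Integrating $e^\ell\varphi$ above and below $z$, we obtain

$$\varphi(b)R(-b)=\beta\ge\lambda\varphi(z)R(z-k),\qquad\varphi(b)R(b)=1-\beta\ge\lambda\varphi(z)R(k-z).\tag{19}$$

If $k\ge\mu$, then $R(z-k)\ge R(-b)$. The first inequality gives $\lambda\varphi(z)\le\varphi(b)$, and (18) follows.

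Suppose $k<\mu$. If $k\le2/z$, the second inequality would give

$$\tfrac12\ge\lambda\Phi(z-k)e^{-kz+k^2/2}\ge\tfrac12\lambda e^{-2},$$

contrary to Lemma 1. So $k>2/z$.

The function $\kappa R(\kappa-z)$ is non-increasing for $\kappa\ge2/z$. Its logarithmic derivative is $1/\kappa-M(\kappa-z)$, where $M(x)=1/R(x)-x=-R'(x)/R(x)$ is decreasing. We check the sign on three ranges, using $z\ge3$.

- For $2/z\le\kappa\le2$, we have $M(\kappa-z)>z-\kappa\ge1/\kappa$. The last inequality holds because the concave function $\kappa(z-\kappa)$ exceeds 1 at both endpoints.
- For $2\le\kappa\le z$, we have $M(\kappa-z)\ge M(0)=\sqrt{2/\pi}>1/\kappa$.
- For $x=\kappa-z\ge0$, Sampford's bound $R(x)<4/(3x+\sqrt{x^2+8})$ [33] gives $M(x)>1/(x+\sqrt2)>1/\kappa$.

Hence $kR(k-z)\ge\mu R(b)$. Together with the second inequality in (19), this proves (18).

Combining (12), (13) and (18),

$$A\ge\frac{k\varphi(b)}{\lambda\varphi(z)}J^2\ge\mu J^2.\qquad∎$$

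### D. Proof of Theorem 3

First let $S$ be finite, and fix $0<\mu'<\mu$. For $\tau\in[1,s]$, consider the signals $\tau S$ with radius $r(\tau)=\mu'(\tau-1)$. Write $e_h(\omega;\tau)$ for the efficiency on $\tau h$, and $W(\tau,\alpha')$ for the max–min value at level $\alpha'$.

Theorem 2 gives $W(1,\alpha)\ge\beta$. By (G4), $W$ is upper semicontinuous. So there is a largest $\tau_1\in[1,s]$ with $W(\tau_1,\alpha)\ge\beta$.

The function $W(\tau_1,\cdot)$ is concave, non-negative, upper semicontinuous and zero at the origin. It is therefore continuous on $[0,\alpha]$. Choose $\alpha'=\Phi(-z')\le\alpha$ with $W(\tau_1,\alpha')=\beta$. Since $z'\ge z$, the hypotheses of both lemmas hold at this level.

Suppose $\tau_1<s$. For $\tau>\tau_1$, take a least favourable $\pi^\tau$ at level $\alpha'$. Every $\omega$ with $f(\omega)\le\alpha'$ then satisfies

$$\sum_h\pi_h^\tau e_h(\omega;\tau)\le W(\tau,\alpha')\le W(\tau,\alpha)<\beta.\tag{20}$$

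Along a sequence $\tau\downarrow\tau_1$, we have $\pi^\tau\to\pi$. Passing to the limit in (20) shows that $\pi$ is least favourable at $\tau_1$.

Let $K$ be the region from Lemma 1, and let $\dot e_h$ be the right derivative of $e_h(K;\tau)$ at $\tau_1$. Using $\tau_1\mu'=r(\tau_1)+\mu'$ and Lemma 2,

$$\sum_h\pi_h\dot e_h=\frac{\varphi(b)}{\tau_1}(A-\mu'J)\ge\frac{\varphi(b)}{\tau_1}(z'+b-\mu')J>0.$$

Since $e_h(K;\tau_1)\ge\beta$ for every $h\in S$,

$$\sum_h\pi_h^\tau e_h(K;\tau)\ge\beta+(\tau-\tau_1)\Big(\sum_h\pi_h\dot e_h+o(1)\Big)>\beta$$

for $\tau$ close to $\tau_1$. This contradicts (20), so $\tau_1=s$.

Now let $\mu'\uparrow\mu$. By upper semicontinuity, the value for $sS$ at radius $\mu(s-1)=2\varepsilon$ is at least $\beta$. Lower the level until the value equals $\beta$. Lemma 1 then supplies a single convex set $K$, and (3) gives the required guarantees. For infinite $S$, these guarantees are closed conditions on the compact space $\mathcal K$. They hold for every finite subset of $S$, and hence for $S$.

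For sharpness, let $S=\{h\}$ with $|h|=\mu$. The matched filter meets the hypothesis. At amplitude $s'h$, apply (2) with the constant shift that shortens the signal by $\min(2\varepsilon,s'\mu)$. The Neyman–Pearson lemma bounds the efficiency of any classifier by $\Phi\big((s'\mu-2\varepsilon)_+-z\big)$. This is below $\beta$ whenever $s'<s$. ∎

## VI. SEARCH

### A. Certifying triggers

Equation (6) gives a ranking statistic that can be certified without searching for attacks. Its worst-case background equals the *unattacked* background of $u$. The worst attack on an injection is found by the convex minimisation of $u(h+n+\delta)$ over $\Delta$. By (3), both statements hold for any convex score, including an imperfectly trained input-convex network [10]. Training errors can reduce the sensitivity but do not invalidate the certificate.

Theorem 1 also covers chirpless inputs like those found in [8], whenever they arise from strain. Work in the span of the normalised waveforms $\hat h$, and choose

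$$\Delta_0=\{\delta:|\delta\cdot\hat h|\le\rho_*\text{ for every }\hat h\}.$$

This compact convex set contains every artefact whose overlap with each waveform is at most $\rho_*$, whatever its total energy. A convex set of Gaussian measure above $1/2$ contains the origin. So for $\alpha<1/2$, no such artefact can produce a trigger on its own. Adding one to noise, even adaptively, cannot raise the false-alarm probability above $\alpha$. Among all classifiers with the latter guarantee, (6) is the most sensitive.

### B. Estimating the sensitive distance

For a family of normalised waveforms, let $\rho(\varepsilon)$ be the smallest common SNR at which one classifier detects them all at $(\alpha,\beta)$ under attacks of norm $\varepsilon$. If $\psi$ achieves this, then $\bar\psi$ detects the same waveforms at SNR $\rho(\varepsilon)-2\varepsilon$ without an adversary. Under (10), Theorem 3 therefore gives

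$$\rho(0)+2\varepsilon\le\rho(\varepsilon)\le\Big(1+\frac{2\varepsilon}{z+b}\Big)\rho(0).\tag{21}$$

The bounds coincide for a single template. Enlarging the waveform family can never make the fractional cost exceed that of this simplest case.

The search in [8] uses a stride of $0.1$ second, for which $z=5.4$ corresponds to about one false alarm per month. At 50% efficiency and fixed detector-frame parameters, Theorem 3 gives the following guarantees relative to any unprotected classifier.

| Attack SNR $\varepsilon$ | Amplitude factor $s$ | Distance retained, at least |
|---|---|---|
| 0.1 | 1.037 | 96% |
| 0.5 | 1.185 | 84% |
| 1.0 | 1.370 | 72% |

## VII. CONCLUSIONS

Adversarial retraining in [8] gave empirical evidence that some failure modes of a CBC classifier can be removed cheaply. We have replaced that evidence with guarantees over entire sets of perturbations. The main results are as follows.

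- **Optimal robust statistic:** For any bounded population and compact convex threat sets, one convex function gives the optimal worst-case receiver operating characteristic. Randomised convex classifiers match or outperform any network on every signal at once.
- **Convergent adversarial training:** A damped update against a Gibbs adversary preserves convexity and converges geometrically. At temperature $\eta$ and thresholds $t\ge1$, its efficiency is within $2\sqrt{d\eta}$ of the optimum.
- **Exact cost of robustness:** Under the conditions of Theorem 3, protection against all perturbations of SNR $\varepsilon$ costs at most the amplitude factor $1+2\varepsilon/(z+b)$. A single template attains this bound.

These results have definite limits. The underlying noise is Gaussian with a known spectrum, and glitches are covered only when they belong to the chosen threat sets. The iteration uses exact integrals, and we do not bound its computational cost or the training data it needs. We make no claim about sensitivity on real detector data. Implementing (4) with an input-convex network and testing it there is the natural next step.
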